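\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,framed}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of exactness for the simulation of diffusion first exit times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herrmann and Zucca introduced an acceptance-rejection algorithm, called (DET), which generates the time and the location at which a one-dimensional diffusion leaves an interval. We give a short proof of their theorem on the distribution of its outcome. A solution of a linear ordinary differential equation provides a bounded quantity whose mean is preserved by each loop of the algorithm, and the theorem follows by comparing its initial and final values. Neither Girsanov's theorem nor a Poisson point process is needed, and the only stochastic calculus involved is Dynkin's formula. The same method validates the algorithm with a time horizon.
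\end{abstract}

\section*{Introduction}
The time at which a diffusion leaves an interval models a default in finance, a spike in neuroscience or a failure in reliability. Its distribution is seldom explicit, and time discretization yields biased samples \cite{Gobet}. Exact simulation removes this bias. Beskos and Roberts \cite{BR}, and then Beskos, Papaspiliopoulos and Roberts \cite{BPR}, obtained exact samples on a fixed time interval by accepting or rejecting Brownian paths. Herrmann and Zucca adapted the idea to first passage times \cite{HZ0} and to exit times \cite{HZ}. The latter work, which is our subject, deals with
\begin{equation}\label{eq:sde}
dX_t=\mu(X_t)\,dt+dB_t,\qquad X_0=x\in[a,b],
\end{equation}
non-constant diffusion coefficients being reduced to this case by the Lamperti transform. Its main result \cite[Theorem 3.1]{HZ} identifies the distribution of the outcome of Algorithm (DET).

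The original proof builds a model made of a Brownian path and a planar Poisson process. It expands both the model and the algorithm in series, matches the two series by induction, and ends with a change of measure at the exit time. The later paper \cite{HZ2} recalls the algorithm without a new proof. One can shorten the argument along the lines of \cite{BPR}, but three tasks remain: to embed the successive loops in a single Brownian path, to compute the acceptance probability given this path by Poisson thinning, and to apply Girsanov's theorem at an unbounded stopping time.

The proof below needs none of these steps, because it examines only one loop. Dynkin's formula has a boundary term and an integral term. For a suitable function, these are exactly the contributions of the two ways in which a loop avoids rejection: it accepts, or it continues.

The ingredients have a long history. Laplace transforms of exit times were described by differential equations by Darling and Siegert \cite{DS}, and the resolvent approach to killed Brownian motion goes back to Kac \cite{Kac}. Removing the drift by multiplying the unknown function is Liouville's substitution, the analytic counterpart of Girsanov's formula. The closest earlier computation that we know is due to Sawhney, Seyb, Jarosz and Crane \cite{SSJC}. They combine this substitution with the constant majorant of Woodcock's delta tracking, and obtain a recursive integral equation from which they build estimators for elliptic problems. Martingale invariants are a standard tool for random loops, see for instance \cite{HKGK}. Our contribution is to find the invariant of (DET) and to read the whole distribution of the outcome from it.

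Section \ref{sec:tools} contains the tools. The main theorem is proved in Section \ref{sec:det}. The remaining sections are complements, on the cost of the algorithm and on its version with a time horizon. No result of \cite{HZ} is used, and its statements are numbered as in the preprint of May 2019.

\section{Diffusion stopped at the boundary of an interval}\label{sec:tools}
Let $\mu\in\mathcal{C}^1([a,b])$, extended to a bounded Lipschitz function on $\mathbb{R}$; the extension plays no role before the exit. Under $\Prob_z$, both $X$ and the Brownian motion $B$ start from $z\in[a,b]$. We write
\[
\tau_X=\inf\{t>0:\ X_t\notin[a,b]\},\qquad Lv=\tfrac12v''+\mu v',
\]
and define $\tau_B$ in the same way. These times are almost surely finite, since any increment $B_{n+1}-B_n>b-a+\|\mu\|_\infty$ forces the exit.

\begin{prop}\label{prop:dynkin} Let $q>0$.
\begin{enumerate}
\item[(i)] (Dynkin's formula.) Every $v\in\mathcal{C}^2([a,b])$ satisfies
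\begin{equation}\label{eq:dynkin}
v(z)=\E_z\Big[e^{-q\tau_X}v(X_{\tau_X})+\int_0^{\tau_X}e^{-qs}(qv-Lv)(X_s)\,ds\Big].
\end{equation}
The case $\mu=0$ gives the same formula for $B$, with $\frac12v''$ in place of $Lv$.
\item[(ii)] For $h$ continuous, the equation $qu-Lu=h$ has a solution $u\in\mathcal{C}^2([a,b])$ with any prescribed values at $a$ and $b$.
\end{enumerate}
\end{prop}
\begin{proof}
By It\^o's formula, the bracket in \eqref{eq:dynkin}, with $t\wedge\tau_X$ in place of $\tau_X$, is a local martingale. It is bounded, which gives (i). The solutions of the linear equation in (ii) form an affine space of dimension two. The affine map $u\mapsto(u(a),u(b))$ is injective on this space by (i), hence onto $\mathbb{R}^2$.
\end{proof}

We also use the uniqueness theorem for Laplace transforms \cite[Section XIII.1]{Feller}: the values of the transform on $(0,\infty)$ determine a finite measure on $[0,\infty)$, and they determine a bounded measurable function almost everywhere.

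\section{Exact simulation of the exit time}
\subsection{Algorithm (DET) and its outcome}\label{sec:det}
The algorithm is built on two Brownian draws: the pair $(\tau_B,B_{\tau_B})$, and the position $B_t$ conditioned on $\tau_B>t$. Generators based on the series method \cite{Devroye} are given in \cite{HZ}. Here, as in the original proof, only the distributions of these draws matter. We omit the counters of \cite{HZ}, which do not affect the outcome.

\begin{framed}
\centerline{DIFFUSION EXIT TIME (DET)}
\centerline{Data: $x$, $\gamma_0$ and the functions $\gamma$, $\beta$}
\medskip
\noindent{\bf Step 0.} Set $Z=x$ and $T=0$.\\[4pt]
{\bf Step 1.} Draw independently $E$, exponential with rate $\gamma_0$ ($E=\infty$ if $\gamma_0=0$), and $U$, $V$, uniform on $[0,1]$.\\[4pt]
{\bf Step 2.} Draw independently $(S,Y)$, distributed as $(\tau_B,B_{\tau_B})$ under $\Prob_Z$.\\[4pt]
{\bf Step 3.}
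\begin{itemize}
\item Case $S<E$. If $U\le\beta(Y)$, \emph{accept}: set $Z\leftarrow Y$, $T\leftarrow T+S$ and stop. Otherwise \emph{reject}: go to Step 0.
\item Case $S\ge E$. Draw $Y_c$ from $\Prob_Z(B_t\in\cdot\,|\,\tau_B>t)$ with $t=E$. If $\gamma_0V\le\gamma(Y_c)$, \emph{reject}: go to Step 0. Otherwise \emph{continue}: set $Z\leftarrow Y_c$, $T\leftarrow T+E$ and go to Step 1.
\end{itemize}
{\bf Outcome:} the pair $(Z,T)$.
\end{framed}

We call Steps 1--3 a \emph{loop}. A \emph{trial} consists of the loops performed from Step 0 until the next acceptance or rejection. Choose $\rho\ge0$ and $\gamma_0$ such that
\[
0\le\gamma:=\frac{\mu^2+\mu'}{2}+\rho\le\gamma_0\quad\mbox{on }[a,b];
\]
the choice made in \cite{HZ} is $\gamma_0=\sup\gamma$. Set
\[
\beta(z)=\min(1,e^{-\Delta})\exp\int_a^z\mu(y)\,dy,\qquad\Delta=\int_a^b\mu(y)\,dy,
\]
so that $\beta(a),\beta(b)\in(0,1]$. Since $\beta'=\mu\beta$ and $\frac12\beta''=(\gamma-\rho)\beta$, the product rule gives
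\begin{equation}\label{eq:product}
\tfrac12(\beta u)''=\beta\,\big(Lu+(\gamma-\rho)u\big),\qquad u\in\mathcal{C}^2([a,b]).
\end{equation}

\begin{thm}[Herrmann and Zucca]\label{thm:main}
Algorithm (DET) stops almost surely and, for all measurable $f,g\ge0$,
\begin{equation}\label{eq:main}
\E[f(T)g(Z)]=\frac{\E_x\big[f(\tau_X)\,e^{-\rho\tau_X}g(X_{\tau_X})\big]}{\E_x[e^{-\rho\tau_X}]}.
\end{equation}
In particular, when $\mu^2+\mu'\ge0$ and $\rho=0$, the outcome $(Z,T)$ is distributed as $(X_{\tau_X},\tau_X)$.
\end{thm}

\begin{proof}
\emph{Step 1. One loop.} By the definition of the algorithm, a loop started at $z$ adds $s$ to the clock, moves to $y$ and
\begin{align}
&\mbox{accepts, with probability}&& e^{-\gamma_0s}\,\beta(y)\,\Prob_z(\tau_B\in ds,\,B_{\tau_B}\in dy),\label{eq:accept}\\
&\mbox{continues, with probability}&& e^{-\gamma_0s}\,(\gamma_0-\gamma(y))\,\Prob_z(B_s\in dy,\,\tau_B>s)\,ds.\label{eq:continue}
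\end{align}
Indeed, \eqref{eq:continue} is the product of $\gamma_0e^{-\gamma_0s}ds$, $\Prob_z(\tau_B>s)$, $\Prob_z(B_s\in dy\,|\,\tau_B>s)$ and $1-\gamma(y)/\gamma_0$. The loop ends the trial whenever $S\le1<E$, hence with probability at least $e^{-\gamma_0}\Prob(|B_1-B_0|>b-a)>0$. So the number $N$ of loops in the first trial has finite mean. Let $A$ be the event that this trial accepts and, for $n<N$, let $(t_n,z_n)$ be the value of $(T,Z)$ after $n$ loops.

\medskip\noindent
\emph{Step 2. The invariant.} Fix $\lambda>0$ and $g:\{a,b\}\to\mathbb{R}$. Let $u$ solve $Lu=(\lambda+\rho)u$ with $u=g$ on $\{a,b\}$. Put $w=\beta u$ and $q=\lambda+\gamma_0$. By \eqref{eq:product}, $qw-\frac12w''=(\gamma_0-\gamma)w$, so Dynkin's formula for $B$ reads
\begin{equation}\label{eq:key}
w(z)=\E_z\Big[e^{-q\tau_B}(\beta g)(B_{\tau_B})+\int_0^{\tau_B}e^{-qs}\big((\gamma_0-\gamma)w\big)(B_s)\,ds\Big].
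\end{equation}
The right-hand side is the integral of $e^{-\lambda s}g(y)$ against \eqref{eq:accept}, plus the integral of $e^{-\lambda s}w(y)$ against \eqref{eq:continue}. Thus \eqref{eq:key} says that the bounded sequence
\[
M_n=\begin{cases}e^{-\lambda t_n}w(z_n)&\mbox{if }n<N,\\ e^{-\lambda T}g(Z)1_A&\mbox{if }n\ge N,\end{cases}
\]
is a martingale. Its final mean therefore equals $M_0=\beta(x)u(x)$. Computing $u(x)$ by Dynkin's formula for $X$, we get
\[
\E[e^{-\lambda T}g(Z)1_A]=\beta(x)\,\E_x\big[e^{-(\lambda+\rho)\tau_X}g(X_{\tau_X})\big].
\]
\emph{Step 3. Conclusion.} Apply the uniqueness of Laplace transforms with $g=1_{\{a\}}$ and with $g=1_{\{b\}}$. For all measurable $f,g\ge0$, we obtain
\begin{equation}\label{eq:trial}
\E[f(T)g(Z)1_A]=\beta(x)\,\E_x\big[f(\tau_X)e^{-\rho\tau_X}g(X_{\tau_X})\big].
\end{equation}
In particular $\Prob(A)=\beta(x)\E_x[e^{-\rho\tau_X}]>0$. The trials are independent and identically distributed. So one of them accepts, and \eqref{eq:main} follows on dividing \eqref{eq:trial} by $\Prob(A)$.
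\end{proof}

The proof also covers a drift which is only Lipschitz continuous, $\mu'$ being a bounded Borel version of its derivative. In that case $u$ is still $\mathcal{C}^2$, $w'$ is Lipschitz and \eqref{eq:product} holds almost everywhere. Dynkin's formula for $B$ extends to such a function $w$ by mollification, since $B_s$ has a density for $s>0$.

\subsection{Cost of Algorithm (DET)}
The acceptance probability found above controls the amount of work.

\begin{corollary}\label{cor:cost}
The mean number of trials is $1/(\beta(x)\E_x[e^{-\rho\tau_X}])$, and the mean total number of loops is at most
\[
\frac{\cosh\big((b-a)\sqrt{\gamma_0/2}\,\big)}{\beta(x)\,\E_x[e^{-\rho\tau_X}]}.
\]
\end{corollary}
\begin{proof}
The number of trials is geometric with parameter $\Prob(A)$. If $\gamma_0=0$, each trial has one loop. Otherwise, apply Dynkin's formula for $B$ with $q=\gamma_0$ and $v(z)=\cosh(\sqrt{2\gamma_0}\,(z-\frac{a+b}{2}))$. It shows that a loop started at $z$ satisfies
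\[
\Prob(S<E)=\E_z[e^{-\gamma_0\tau_B}]=v(z)/v(b)\ge1/v(b).
\]
Hence $\E[N]\le v(b)$, and Wald's identity concludes.
\end{proof}

The factor $1/\beta(x)$ cannot be dropped. Take $\mu\equiv1$, $\rho=0$, $\gamma_0=1/2$, $[a,b]=[0,\ell]$ and $x=\ell/4$. The mean number of trials is then $e^{3\ell/4}$, which is not $O(\cosh(\ell/2))$ as $\ell\to\infty$. This factor should therefore be added to the cost bound stated as Theorem 3.2 in the preprint version of \cite{HZ}.

\subsection{The algorithm with a time horizon}
When $\rho>0$, the weight $e^{-\rho\tau_X}$ in \eqref{eq:main} is removed in \cite{HZ} by means of a horizon $\kappa>0$. Let $\beta_m=\beta/\sup_{[a,b]}\beta$. The version below is the one analysed in the proof of \cite[Theorem 3.3]{HZ}; the box printed in the preprint has misprints in its updates and in its last test (compare \cite{HZ2}).

\begin{framed}
\centerline{DIFFUSION EXIT TIME WITH A HORIZON ($\kappa$-DET)}
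\medskip
\noindent{\bf Steps 0, 1 and 2} are those of (DET).\\[4pt]
{\bf Step 3.} Put $K=\kappa-T$ and find the smallest of $S$, $K$ and $E$.
\begin{itemize}
\item If it is $S$, return $(Y,T+S)$ with probability $\beta_m(Y)e^{-\rho(K-S)}$, and otherwise go to Step 0.
\item If it is $K$, draw $Y_c$ from $\Prob_Z(B_t\in\cdot\,|\,\tau_B>t)$ with $t=K$. Return $(Y_c,\kappa)$ with probability $\beta_m(Y_c)$, and otherwise go to Step 0.
\item If it is $E$, proceed as in the case $S\ge E$ of (DET).
\end{itemize}
{\bf Outcome:} the returned pair, denoted by $(Z,T)$.
\end{framed}

\begin{thm}[Herrmann and Zucca]\label{thm:kappa}
Algorithm ($\kappa$-DET) stops almost surely, and its outcome is distributed as $(X_{\tau_X\wedge\kappa},\tau_X\wedge\kappa)$.
\end{thm}

We take a Laplace transform in the horizon, a device familiar in option pricing \cite{Carr}. This brings the problem back to an ordinary differential equation.

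\begin{proof}
Fix $\lambda\ge0$ and $g$ continuous on $[a,b]$. Let $A$ now be the event that the first trial of ($\kappa$-DET) accepts, and set
\[
F(\kappa)=\E[e^{-\lambda T}g(Z)1_A],\qquad
G(\kappa)=e^{-\rho\kappa}\,\E_x\big[e^{-\lambda(\tau_X\wedge\kappa)}g(X_{\tau_X\wedge\kappa})\big].
\]
It suffices to prove that $F=\beta_m(x)G$. Indeed, these transforms determine measures on $[0,\kappa]\times[a,b]$, and we may then divide by $\Prob(A)=\beta_m(x)e^{-\rho\kappa}>0$ as before.

\medskip\noindent
\emph{Step 1. Dependence on the horizon.} Keep the states $(t_n,z_n)_{n<N}$ of a trial of (DET). The rule for continuing is unchanged before the horizon, so a trial of ($\kappa$-DET) runs through those states for which $t_n<\kappa$. Summing over the loop which accepts, we get
\begin{equation}\label{eq:F}
F(\kappa)=\E\Big[\sum_{n<N}1_{\{t_n<\kappa\}}\,e^{-\lambda t_n}\varphi(\kappa-t_n,z_n)\Big],
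\end{equation}
where the first two cases of Step 3 of the algorithm give
\[
\varphi(k,z)=\E_z\Big[e^{-(\lambda+\gamma_0)(\tau_B\wedge k)-\rho(k-\tau_B)^+}(\beta_mg)(B_{\tau_B\wedge k})\Big].
\]
The function $\varphi$ is bounded and continuous in $k$, and $\E[N]<\infty$. Hence $F$ is bounded and left-continuous on $(0,\infty)$. So is $G$, and we only need to compare their Laplace transforms at each $\theta>0$.

\medskip\noindent
\emph{Step 2. The Laplace transforms.} Let $u$ solve $(\lambda+\theta+\rho)u-Lu=g$, with $u=g/(\theta+\rho)$ on $\{a,b\}$. Splitting the integral at $k=\tau_X$ and using \eqref{eq:dynkin}, we find
\[
\int_0^\infty e^{-\theta k}G(k)\,dk=u(x).
\]
Put $w=\beta_mu$ and $q=\lambda+\theta+\gamma_0$. By \eqref{eq:product}, $qw-\frac12w''=(\gamma_0-\gamma)w+\beta_mg$. Splitting at $k=\tau_B$ and using Dynkin's formula for $B$, we find
\begin{align*}
\int_0^\infty e^{-\theta k}\varphi(k,z)\,dk
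&=\E_z\Big[e^{-q\tau_B}w(B_{\tau_B})+\int_0^{\tau_B}e^{-qs}(\beta_mg)(B_s)\,ds\Big]\\
&=w(z)-\E_z\Big[\int_0^{\tau_B}e^{-qs}\big((\gamma_0-\gamma)w\big)(B_s)\,ds\Big].
\end{align*}
Set $c_n=\E[e^{-(\lambda+\theta)t_n}w(z_n)1_{\{n<N\}}]$. By the last identity and \eqref{eq:continue}, the $n$-th term of \eqref{eq:F} has Laplace transform $c_n-c_{n+1}$. Since $c_n\to0$,
\[
\int_0^\infty e^{-\theta k}F(k)\,dk=c_0=\beta_m(x)u(x),
\]
as required.
\end{proof}

Finally, run ($\kappa$-DET) repeatedly, each time from the last location, until this location belongs to $\{a,b\}$, and add up the times. This is Algorithm (GDET) of \cite{HZ}. By Theorem \ref{thm:kappa}, the Markov property and the finiteness of $\tau_X$, it stops and returns an exact sample of $(X_{\tau_X},\tau_X)$, whatever the sign of $\mu^2+\mu'$.

\end{document}
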